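\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Geminal wavefunctions with backflow correlation: a single determinant with vanishing fixed node error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Jastrow--geminal wavefunction, supplemented by one two--body backflow transformation, approaches the exact ground state energy of every atom and molecule, both in variational and in fixed node calculations. The wavefunction is real and contains a single determinant. Its geminal has one term more than in Hartree--Fock theory, its Jastrow factor is positive, and each adjustable function depends on at most six variables, whatever the number of electrons. We also determine the energy limit of iterated invertible backflow applied to a fixed determinant. Although such transformations preserve the topology of the nodes, the limit depends only on which permutations leave a nodal cell invariant, and it is exact for an explicit geminal. The extra geminal term cannot be dropped: without it, the fraction of the correlation energy recovered for Beryllium--like ions tends to zero at large nuclear charge, for any backflow and any Jastrow factor. These are results on the functional form, and give no efficient bound on the number of parameters.
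\end{abstract}

\maketitle

\section{introduction}

A good trial wavefunction should be cheap to evaluate, and its accuracy should not be limited by its functional form. Configuration interaction meets the second requirement only with an unbounded number of determinants. The compact forms used in quantum Monte Carlo meet the first, but their ultimate accuracy is usually unknown. The question is most pressing for fixed node (FN) diffusion Monte Carlo \cite{reynolds}, where the error is decided entirely by the nodes of the trial state.

Pairing functions \cite{hurley,coleman} offer one way to improve the nodes within a single determinant. Casula and Sorella \cite{casula} combined the antisymmetrized geminal power (AGP) with a Jastrow factor, and obtained more than $93\%$ of the correlation energy in FN calculations of atoms up to $Z=15$. They pointed out that some important excitations lie beyond the reach of one geminal. A second way is backflow \cite{feynman,kwon}, which has been applied to atoms \cite{lopez}, combined with pairing \cite{bajdich}, iterated \cite{taddei}, and made unitary in the form of a normalizing flow \cite{xie}. Its limits are not well understood. For carbon, backflow raises the FN correlation energy of a Slater determinant only from $90\%$ to $92\%$, and this was attributed to the wrong number of nodal cells \cite{lopez}, a defect that pairing can cure \cite{mitas}. Moreover an invertible transformation cannot change the topology of the nodes at all, and Xie, Zhang and Wang \cite{xie} have noted that a characterization of the resulting obstructions is lacking.

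The known completeness theorems concern wavefunctions of a different kind. One determinant of discontinuous orbitals \cite{pfau,hutter}, or $3N+1$ determinants of continuous ones \cite{ye}, represent any continuous $N$--electron state if each orbital may depend arbitrarily on all the electrons. A few antisymmetric functions with general symmetric coefficients are also sufficient \cite{fu}. The closest result to ours is due to Carleo and Rossi \cite{carleo}, who proved that one fixed complex determinant, multiplied by an arbitrary smooth symmetric function, is complete in the energy norm. For a real state that function must cancel the phase of the determinant and supply the signs. It is not a positive Jastrow factor, and the theorem does not tell how accurate the nodes of a real determinant can be.

Here we prove that the nodes of one real geminal determinant, with one step of two--body backflow, give an arbitrarily small FN error for any atom or molecule. A positive Jastrow factor with a fixed number of terms then makes the wavefunction complete in the energy norm. We also find the exact energy limit of invertible backflow, and show that neither pairing nor backflow can be removed from the completeness statement.

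The proofs rest on the classical fact that a set of codimension two can be cut out of a wavefunction at arbitrarily small cost in energy, and in this they are close in spirit to Ref.~\onlinecite{carleo}. We use it to collapse configuration space onto a graph. The graph is then stored in three dimensions by a coding inspired by Kolmogorov's superposition theorem \cite{kolmogorov} and by sum representations of symmetric functions \cite{zaheer}, or moved by a general position argument of Whitney's type \cite{whitney}.

We define the wavefunctions in Sec.~\ref{form} and develop the tools in Sec.~\ref{method}. The theorems are proved in Sec.~\ref{results}, and their scope is discussed in Sec.~\ref{conclusions}.

\section{functional form of the wave function}
\label{form}

We consider $N=N^\uparrow+N^\downarrow$ electrons in the field of fixed nuclei, with $N^\uparrow\ge\max(2,N^\downarrow)$. With at most one electron per spin there is no nodal problem. A configuration is $x=(\rr_1,\dots,\rr_N)\in\R^d$, with $d=3N$ and Cartesian coordinates $x_a$. Let $G$ be the group of permutations of electrons with equal spin, and $G^+$ its even subgroup. We call a function symmetric if it is $G$--invariant, and a map equivariant if it commutes with $G$. The group acts freely on the set $X$ of configurations where no two electrons of equal spin coincide.

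Let $\HH$ be the space of real functions with $\Psi(gx)=\mathrm{sgn}(g)\Psi(x)$ and finite energy norm
\begin{equation}
\|\Psi\|^2=\int\left(\Psi^2+|\nabla\Psi|^2\right)dx .
\end{equation}
The energy $E[\Psi]=\langle\Psi|H|\Psi\rangle/\langle\Psi|\Psi\rangle$ of the Coulomb Hamiltonian is continuous in this norm, by Hardy's inequality. Its infimum over $\HH$ is the exact energy $E_0$, which is therefore approached by any dense family.

\subsection{The determinantal part}

The geminal determinant \cite{casula} is $D(x)=\det(A_{ij})$, with $1\le i,j\le N^\uparrow$ and
\begin{equation}\label{agp}
A_{ij}=\begin{cases}\phi(\rr_i^\uparrow,\rr_j^\downarrow)& j\le N^\downarrow,\\ \bar\chi_j(\rr_i^\uparrow)& j>N^\downarrow,\end{cases}
\qquad
\phi(\rr,\rr')=\sum_{k=1}^M\lambda_k\chi_k(\rr)\chi_k(\rr').
\end{equation}
The orbitals are real and need not be orthogonal. For $M=N^\downarrow$, $D$ is the Hartree--Fock (HF) product of two determinants.

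We shall use a particular determinant $D_0$ with $M=N^\downarrow+1$ and all $\lambda_k=1$. Writing $\rr=(r^1,r^2,r^3)$, its orbitals are $e^{-|\rr|^2}$ times
\begin{equation}\label{D0}
\text{paired: } r^1,\ r^2,\ (r^3)^k\ \ (0\le k\le N^\downarrow-2);\qquad
\text{unpaired: } (r^3)^k\ \ (N^\downarrow-1\le k\le N^\uparrow-2).
\end{equation}
For $N^\downarrow=0$ there is no geminal, and we take $r^1$ and $(r^3)^k$, $0\le k\le N^\uparrow-2$, as the polynomial parts of the unpaired orbitals. In the Appendix we prove that $\{D_0>0\}$ is connected.

\subsection{Backflow and the Jastrow factor}

Our first wavefunction is
\begin{equation}\label{one}
\Psi(x)=J(x)\,D(\mathbf y_1,\dots,\mathbf y_N),\qquad
\mathbf y_i=\rr_i+\sum_{j\ne i}\xi(\rr_i,\rr_j),
\end{equation}
where the orbitals and $\xi:\R^6\to\R^3$ are smooth with compact support. The Jastrow factor is
\begin{equation}\label{jas}
J(x)=\exp\sum_{k=1}^{15}\sum_{i=1}^N w_k(\rr_i,Q_k),\qquad Q_k=\sum_{j=1}^N\kappa_k(\rr_j)\in\R^2,
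\end{equation}
with smooth $w_k,\kappa_k$. Each term is a one--body factor whose shape depends on two collective variables. We have not tried to minimize the number of terms. Here and below, backflow and Jastrow functions may depend on the spins of the electrons in their arguments.

In the second wavefunction $D$ is kept fixed and the backflow is iterated, as in Ref.~\onlinecite{taddei}. We set $x^{(0)}=x$ and $x^{(\ell)}=x^{(\ell-1)}+V_\ell(x^{(\ell-1)})$, where
\begin{equation}\label{step}
V_\ell(x)_i=v_\ell(\rr_i)+\sum_{j\ne i}\eta_\ell(|\rr_i-\rr_j|)\,(\rr_i-\rr_j).
\end{equation}
The functions $v_\ell,\eta_\ell$ are smooth with compact support, and $\eta_\ell$ is constant near zero. We require $V_\ell$ to have Lipschitz constant below one, so that each step is a diffeomorphism. We denote by $\mathcal F[D]$ and $\mathcal U[D]$, respectively, the families
\begin{align}
\Psi(x)&=c\,\exp\Big(\sum_{\ell=1}^L\sum_i w_\ell(\rr_i^{(\ell-1)})\Big)D(x^{(L)}),\label{iter}\\
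\Psi(x)&=\Big(\det\frac{\partial x^{(L)}}{\partial x}\Big)^{1/2}D(x^{(L)}),\label{unit}
\end{align}
with $L$ arbitrary, $c\neq0$ and $w_\ell\in C_c^\infty(\R^3)$. The last form is a normalizing flow \cite{xie}.

The usual cusp factor $\exp\sum_{i<j}r_{ij}/2(1+br_{ij})$, with $b>0$, may be added to Eqs.~(\ref{one}) and (\ref{iter}). Multiplication by it is an isomorphism of $\HH$ that preserves the nodes, so it does not affect our results.

\section{method}
\label{method}

Throughout, $\Theta$ is a smooth nondecreasing function with $\Theta(s)=0$ for $s\le1$ and $\Theta(s)=1$ for $s\ge2$. Mollifiers are radial, so that they preserve permutation symmetry.

\subsection{Nodal cells and fixed node energy}

For a subgroup $K$ of $G^+$, a \emph{$K$--tile} is a nonempty open set $O$ with $gO=O$ for $g\in K$ and $gO\cap O=\emptyset$ for all other $g\in G$. Tiles lie in $X$, since transpositions are odd. A nodal cell $\Omega$ of a continuous $\Psi\in\HH$ is a connected component of $\{\Psi\ne0\}$. It is a $K_\Omega$--tile, where $K_\Omega=\{g:g\Omega=\Omega\}$. We call the cell \emph{full} if $K_\Omega=G^+$. This is the property checked by Ceperley's exchange path test \cite{ceperley}. The set $\{\Psi>0\}$ is always a $G^+$--tile, and for $D_0$ it is a full cell.

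Let $\mathcal E(O)=\inf\{E[u]:0\ne u\in C_c^\infty(O)\}$. The FN energy is $E_{FN}[\Psi]=\mathcal E(\{\Psi>0\})$, which is also the infimum of $\mathcal E(\Omega)$ over the cells. We define
\begin{equation}
E_K=\inf\{\mathcal E(O): O\text{ is a $K$--tile}\}.
\end{equation}

We call $u\neq0$ \emph{$K$--admissible} if it is smooth, nonnegative, $K$--invariant and compactly supported in a $K$--tile. It then has an antisymmetric extension $\tilde u\in\HH$ with the same energy. Admissible functions suffice to compute $\mathcal E(O)$: replacing $u$ by $(\sum_{g\in K}u(gx)^2)^{1/2}$ does not raise the energy, and the result can be mollified. Hence $E_0\le E_{FN}[\Psi]$. Testing with the positive part of $\Psi$ gives $E_{FN}[\Psi]\le E[\Psi]$.

The extensions of $G^+$--admissible functions are dense in $\HH$. Indeed, for $\psi\in\HH$ smooth with compact support, take $u=\psi\,\Theta(\psi/\epsilon)$. Then $\tilde u\to\psi$ as $\epsilon\to0$ by dominated convergence, because $\nabla\psi=0$ almost everywhere on $\{\psi=0\}$. In particular $E_{G^+}=E_0$.

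\begin{lemma}\label{stable}
If a continuous $\psi\in\HH$ has a full cell, so does every continuous $\Psi\in\HH$ with $\|\Psi-\psi\|$ small enough.
\end{lemma}

\begin{proof}
Fix $x$ in the cell. For each $g\in G^+$ choose a smooth path $\gamma_g(s)$ from $x$ to $gx$ in the cell, and a smooth path $R_g(s)$ of rotations of $\R^d$ from the identity to $g$, which has determinant one. For $t$ in a small ball $B$, the path $\gamma_g(s)+R_g(s)t$ joins $x+t$ to $g(x+t)$, and $|\psi|\ge c>0$ on it. Put $e=\Psi-\psi$. By the one--dimensional Sobolev inequality, the maximum of $e^2$ on this path is at most $C\int(e^2+|\nabla e|^2)ds$. At fixed $s$ the dependence on $t$ is an isometry, so
\[
\int_B\sum_{g\in G^+}\max_s e\big(\gamma_g(s)+R_g(s)t\big)^2dt\le C'\|e\|^2 .
\]
For nonsmooth $e$ this follows by mollification. If $\|e\|$ is small, there is a $t$ for which $|e|<c$ on all the paths. The cell of $\Psi$ containing $x+t$ is then full.
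\end{proof}

\subsection{Reduction to a graph}

We call a $K$--admissible function with support $S$ \emph{reduced} if, for some $0<\delta<h/2$:
\begin{enumerate}
\item[(i)] $S$ is covered by a finite $K$--invariant set of closed cubes of the lattice $h\Z^d$, all contained in one $K$--tile;
\item[(ii)] each $x\in S$ has at most one coordinate within $\delta$ of $h(\Z+\frac12)$.
\end{enumerate}

\begin{lemma}\label{reduce}
Every $K$--admissible function is a limit of reduced ones in the energy norm.
\end{lemma}

\begin{proof}
For small $h$ the cubes meeting the support satisfy (i). Fix such an $h$. The points with two coordinates in $h(\Z+\frac12)$ form affine subspaces of codimension two, and a finite $K$--invariant family of them meets the support. Let $\rho$ be the distance from one of these. Consider the function equal to $0$ for $\rho\le\epsilon^2$, to $\ln(\rho/\epsilon^2)/\ln(1/\epsilon)$ for $\epsilon^2\le\rho\le\epsilon$, and to $1$ beyond. Its Dirichlet integral over the normal plane is $2\pi/\ln(1/\epsilon)$. Multiplication by the product of these functions, with their corners smoothed, therefore changes the given function by $o(1)$ in norm as $\epsilon\to0$. The new support is compact and misses the subspaces, which gives (ii).
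\end{proof}

For a reduced function, let $\Gamma$ be the graph formed by the edges of the cubes in (i), and $G\Gamma$ the union of its permuted copies. Let $x\mapsto\hat x$ act on each coordinate by rounding to the nearest point of $h\Z$, except within $\delta$ of $h(\Z+\frac12)$, where we interpolate linearly. This map is continuous and acts on each electron separately. By (ii),
\begin{equation}\label{round}
x\in S\ \Longrightarrow\ \hat x\in\Gamma .
\end{equation}

If $\Omega$ is any nodal cell with $K_\Omega=K$, there is a continuous equivariant map
\begin{equation}\label{f}
f:G\Gamma\to\R^d\qquad\text{with}\qquad f(\Gamma)\subset\Omega .
\end{equation}
To construct it, note that $G$ permutes the vertices and the edges freely, since a permutation preserving an edge would fix its midpoint. Choose a representative in $\Gamma$ of each orbit of vertices, send it to a point of $\Omega$, and extend equivariantly. All the vertices of $\Gamma$ then go to $\Omega$. Send a representative in $\Gamma$ of each orbit of edges to a path in $\Omega$ joining the images of its ends, and extend again. Only the connectedness of $\Omega$ and its group $K_\Omega$ have been used.

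\subsection{Reproducing the signs with one backflow step}

\begin{lemma}\label{code}
Let $S$ be the support of a reduced $G^+$--admissible function. There are orbitals, with $M=N^\downarrow+1$, and a function $\xi$ such that $D(\mathbf y_1,\dots,\mathbf y_N)>0$ on $S$.
\end{lemma}

\begin{proof}
Take $f$ as in Eq.~(\ref{f}), with $\Omega=\{D_0>0\}$. In a configuration of $G\Gamma$ all the electrons sit on sites of $h\Z^3$, except at most one, which lies on a bond. Only finitely many sites and bonds occur. Associate a basis vector $e_{\mathbf p,\sigma}$ with each site and spin. For $\rr=(1-t)\mathbf p+t\mathbf p'$ on a bond, put $e(\rr,\sigma)=(1-t)e_{\mathbf p,\sigma}+te_{\mathbf p',\sigma}$. Define
\[
n(x,i)=\Big(e(\rr_i,\sigma_i),\ \sum_{j\ne i}e(\rr_j,\sigma_j)\Big),\qquad x\in G\Gamma .
\]
The first component determines the position and spin of electron $i$. The second determines those of the others up to order: its fractional parts locate the electron on a bond, if there is one, and its integer parts are the site occupations. So $n(x,i)$ determines the pair $(x,i)$ up to the action of $G$. Since $f$ is equivariant, it also determines $f(x)_i$, the position of electron $i$ in $f(x)$.

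The range of $n$ is a finite union of segments, and any two of them span an affine space of dimension at most three. A generic linear map $P$ into $\R^3$ is injective on each of these finitely many spaces, and hence on the range of $n$. By linearity,
\[
Pn(x,i)=\mu(\rr_i)+\sum_{j\ne i}\nu(\rr_j)
\]
with continuous, spin dependent $\mu$ and $\nu$. The equation $v(Pn(x,i))=f(x)_i$ thus defines a function $v$ on a compact subset of $\R^3$. It is continuous because $G\Gamma$ is compact. Extend $\mu$, $\nu$ and $v$ continuously to $\R^3$, and set
\[
\xi(\rr,\rr')=\nu(\hat\rr')+\frac{\mu(\hat\rr)-\rr}{N-1}.
\]
For $x\in S$, Eq.~(\ref{round}) gives $\mathbf y_i=Pn(\hat x,i)$. Let the orbitals of $D$ be those of $D_0$ composed with $v$. Then
\[
D(\mathbf y_1,\dots,\mathbf y_N)=D_0(f(\hat x))>0,\qquad x\in S .
\]
Since $S$ is compact, this inequality survives when $\xi$ and the orbitals are replaced by smooth, compactly supported functions that approximate them uniformly on large compact sets.
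\end{proof}

\subsection{Reproducing the amplitude}

\begin{lemma}\label{amp}
Every symmetric $U\in C_c^\infty(X)$ is the limit in the energy norm of a uniformly bounded sequence of functions $\ln J$, with $J$ of the form (\ref{jas}).
\end{lemma}

\begin{proof}
Take a new small mesh $h$ and $\delta=h^{5/2}$. For $l=0,1,2,3$ let $\vartheta_l:\R\to[0,1]$ be smooth, equal to zero within $\delta/2$ of the grid $h(\Z+l/4)$ and to one beyond distance $\delta$, with $|\vartheta_l'|\le C/\delta$. Put $\theta_l(x)=\prod_a\vartheta_l(x_a)$. On each cube of the $l$--th grid, with center $c$, put $P_l(x)=U(c)+\nabla U(c)\cdot(x-c)$. For the fifteen nonempty subsets $T$ of $\{0,1,2,3\}$ let $\theta_T=\prod_{l\in T}\theta_l$ and $P_T=P_{\min T}$, and define
\[
U_h=\sum_T(-1)^{|T|+1}\theta_TP_T .
\]
These functions are uniformly bounded and supported in a fixed bounded set. By inclusion and exclusion,
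\[
U-U_h=U\prod_{l}(1-\theta_l)+\sum_T(-1)^{|T|+1}\theta_T\,(U-P_T).
\]
For small $h$ no coordinate is within $\delta$ of two grids. The first term therefore vanishes unless four distinct coordinates are each near a grid, which happens on a volume $O(\delta^4/h^4)$. Its gradient is $O(1/\delta)$. In the second term $U-P_T=O(h^2)$ and $\nabla(U-P_T)=O(h)$ on each cube, while $\nabla\theta_T$ is $O(1/\delta)$ and is confined to a volume $O(\delta/h)$. Hence
\[
\|U-U_h\|^2=O\big(\delta^2/h^4+h^2+h^3/\delta\big)=O(h^{1/2}).
\]

It remains to approximate each $\theta_TP_T$, at fixed $h$, by one term of Eq.~(\ref{jas}). The grid $\min T$ divides $\R^3$ into boxes. Number the pairs (box, spin) with $m=1,2,\dots$ for the boxes meeting a ball that contains all electron positions in $\mathrm{supp}\,U$, and give the number $0$ to all the others. Let $\kappa^1$ be smooth and equal to $(N+1)^m$ on pair $m$, except within $\delta/2$ of the faces. Where $\theta_T\ne0$, the sum $Q^1=\sum_j\kappa^1(\rr_j)$ is an integer whose digits in base $N+1$ are the occupation numbers. It tells whether $c\in\mathrm{supp}\,U$, and if so it determines $c=(\mathbf c_1,\dots,\mathbf c_N)$ up to $G$. In that case $c\in X$, so electrons of equal spin occupy different boxes. For $\rr$ in the box of $\mathbf c_i$, with spin $\sigma_i$, set
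\[
w^0(\rr,Q^1)=U(c)/N+\nabla_iU(c)\cdot(\rr-\mathbf c_i).
\]
This is well defined because $U$ is symmetric. Set $w^0=0$ for the other integers. These prescriptions are needed only on finitely many separated sets, away from the faces, so $w^0$ has a smooth extension. Then $P_T=\sum_iw^0(\rr_i,Q^1)$ wherever $\theta_T\ne0$.

Finally let $Q^2=\sum_a\ln\big(\epsilon+\prod_{l\in T}\vartheta_l(x_a)\big)$ with $0<\epsilon<1$, and let $\tau=e^{Q^2}\Theta\big(e^{Q^2}/(2^d\epsilon)\big)$. Where $\theta_T=0$, both $\tau$ and $\theta_T$ vanish with their gradients. Elsewhere $\tau\to\theta_T$ and $\nabla\tau\to\nabla\theta_T$ pointwise and boundedly as $\epsilon\to0$. So $\sum_i\tau\,w^0(\rr_i,Q^1)$, which has the required form, tends to $\theta_TP_T$ in norm.
\end{proof}

\subsection{Invertible backflow}

Let $\mathcal D$ be the group generated by the flows of smooth, possibly time dependent, equivariant vector fields with compact support in $X$.

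\begin{lemma}\label{move}
Let $S$ be the support of a reduced $K$--admissible function, and $\Omega$ a nodal cell with $K_\Omega=K$. Then $\Phi(S)\subset\Omega$ for some $\Phi\in\mathcal D$.
\end{lemma}

\begin{proof}
The flow $\dot x_a=-\sin(2\pi x_a/h)$ preserves each lattice cube. By (ii) it carries $S$ into any given neighborhood of $\Gamma$ in finite time. After a symmetric cutoff outside the cubes and their permuted copies, it belongs to $\mathcal D$. So it suffices to move $\Gamma$ into the open set $\Omega$.

Divide every edge into the same number, at least three, of equal pieces, so short that the piecewise linear interpolant of $f$ maps $\Gamma$ into $\Omega$. The quotient of the subdivided graph by $G$ has no loops or multiple edges. Let $\mathcal P$ be the vector space of equivariant maps $F:G\Gamma\to\R^d$ that are affine on each piece. Its coordinates are the values $F_m$ at one vertex of each orbit, and
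\[
F(p)=\sum_m\alpha_m(p)\,g_m(p)F_m ,
\]
where $g_m(p)\in G$ and the $\alpha_m(p)\ge0$ are the barycentric coordinates of $p$ in the quotient.

We count the linear conditions in $F(p)=F(q)$, for $p\ne q$. If $p$ and $q$ belong to different orbits, then $\alpha_m(p)\ne\alpha_m(q)$ for some $m$. The matrix $\alpha_m(p)g_m(p)-\alpha_m(q)g_m(q)$ is then invertible, because permutations are orthogonal. This gives $d\ge6$ conditions, on a two--parameter family of pairs. If $q=gp$, the equation is $(1-g)F(p)=0$, and $1-g$ has rank at least three. This gives at least three conditions, on a one--parameter family. The noninjective maps therefore form a semialgebraic set $\mathcal B$ of codimension at least two.

Let $F^0$ be the inclusion, and choose $F^1\notin\mathcal B$ with $F^1(\Gamma)\subset\Omega$. The cones over $\mathcal B$ with vertices $F^0$ and $F^1$ have measure zero. Joining $F^0$ and $F^1$ to a point outside both cones, we obtain a path $F^t$ of injective maps, made of two straight segments. Their images lie in $X$, since $gF^t(p)=F^t(p)$ implies $gp=p$.

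Among all maps affine on each piece, equivariant or not, injectivity is an open condition. By compactness there is $c>0$ such that $F^t+A\dot F^t$ is injective for all $t$ and all $d\times d$ matrices $A$ of norm at most $c$. It follows that
\[
|F^t(p)-F^t(q)|\ge c\,|\dot F^t(p)-\dot F^t(q)|,
\]
for otherwise a suitable $A$ would identify $p$ and $q$. Divide the two segments into time steps of length $\tau$. The displacement $F^t(p)\mapsto\tau\dot F^t(p)$ in one step has size and Lipschitz constant $O(\tau)$ on $F^t(G\Gamma)$. Extend it to $\R^d$ with bounds of the same order. Multiply it by a fixed symmetric function in $C_c^\infty(X)$ equal to one on all the images, and average over $G$. The result is an equivariant field $V$ with unchanged values on the graph, and with Lipschitz constant below one if $\tau$ is small.

After mollification, $x+sV(x)$ for $0\le s\le1$ is a smooth family of diffeomorphisms, so $x+V(x)$ belongs to $\mathcal D$. As the mollification radius tends to zero, the composition of the finitely many steps tends uniformly to $F^1$ on $\Gamma$. It therefore eventually maps $\Gamma$ into $\Omega$.
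\end{proof}

We now generate $\mathcal D$ from the steps (\ref{step}) by Lie brackets. This is the standard method of control theory for diffeomorphisms \cite{agrachev}; see Ref.~\onlinecite{li} for related results on permutation equivariant flows.

\begin{lemma}\label{lie}
Let $D\in\HH$, $\Phi\in\mathcal D$, and let $U\in C_c^\infty(X)$ be symmetric. The closure of $\mathcal F[D]$ is invariant under $\Psi\mapsto e^U\,\Psi\circ\Phi$. The closure of $\mathcal U[D]$ is invariant under $\Psi\mapsto(\det\partial\Phi/\partial x)^{1/2}\,\Psi\circ\Phi$.
\end{lemma}

\begin{proof}
Consider operators $A=V\cdot\nabla+U$ whose coefficients are bounded with all their derivatives. In the unitary case we restrict to $U=\frac12\mathrm{div}\,V$, a relation preserved by commutators, and write only $V$. We have $e^{tA}\Psi=\exp(\int_0^tU\circ\Phi_s\,ds)\,\Psi\circ\Phi_t$, where $\Phi_t$ is the flow of $V$. Thus $e^{tA}$ is described by the flow of the field $(V(x),U(x))$ on $\R^{d+1}$.

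For such fields the Euler, Lie--Trotter and commutator product formulas converge uniformly, together with their first derivatives. This implies convergence of the transformed wavefunctions in norm: the operators are uniformly bounded, and convergence is immediate on $C_c^\infty$. Hence the set $\mathfrak g$ of those $A$ for which every $e^{tA}$ preserves the closure is a Lie algebra, closed under uniform $C^2$ limits of the coefficients.

Write $V[v]=\sum_jv(\rr_j)\cdot\nabla_j$ and $p[w]=\sum_jw(\rr_j)$, where each function acts on electrons of one specified spin. By Euler's formula, $\mathfrak g$ contains all $V[v]$ and the pair field
\[
W=\sum_{j<l}\eta(r_{jl})\,(\rr_j-\rr_l)\cdot(\nabla_j-\nabla_l).
\]
For the family $\mathcal F$ it also contains all $p[w]$.

Take balls $B_1,\dots,B_N$ carrying the spins $\sigma_1,\dots,\sigma_N$, disjoint when the spins are equal, and let $\eta=1$ up to the diameter of their union. Let the fields $u$ and $v$ be supported in $B_i$ and $B_k$, with $k\ne i$. Only the cross terms $-\rr_l\cdot\nabla_j-\rr_j\cdot\nabla_l$ of $W$ survive in the double commutator, which is
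\[
Y=[V[u],[V[v],W]]=\sum_{a=1}^3\big(p[v^a]\,V[\partial_au]+p[u^a]\,V[\partial_av]\big).
\]
Choose axes $b\ne c$ and scalar functions $\omega_i\in C_c^\infty(B_i)$, $\omega_k\in C_c^\infty(B_k)$. Take $v=\omega_k\mathbf e_c$, and let $u$ depend only on $r^c$ near $\mathrm{supp}\,\omega_i$. Then
\[
[V[\omega_i\mathbf e_b],Y]=p[\omega_k]\,V\big[[\omega_i\mathbf e_b,\partial_cu]\big].
\]
We use this once with $\partial_cu=r^c\mathbf e_c$ near $\mathrm{supp}\,\omega_i$, and once with $\partial_cu=\mathbf e_c$ and $r^c\omega_i$ in place of $\omega_i$. Since
\begin{equation}\label{bracket}
[\omega\mathbf e_b,r^c\mathbf e_c]-[r^c\omega\mathbf e_b,\mathbf e_c]=\omega\mathbf e_b ,
\end{equation}
we obtain $p[\omega_k]V[\omega_i\mathbf e_b]\in\mathfrak g$.

If $\Pi$ and $\Pi'$ are products of factors $p[\omega_k]$ with $k\neq i$, and $u,u'$ are supported in $B_i$, then $[\Pi V[u],\Pi'V[u']]=\Pi\Pi'V[[u,u']]$. Equation (\ref{bracket}), with the linear and constant fields cut off inside $B_i$, now gives by induction
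\[
\Big(\prod_{k\ne i}p[\omega_k]\Big)V[\omega_i\mathbf e_b]\in\mathfrak g .
\]
For the family $\mathcal F$ we take a further commutator with $p[w]$, where $w=r^b$ near $\mathrm{supp}\,\omega_i$, and obtain $\prod_kp[\omega_k]\in\mathfrak g$.

Because the balls are disjoint, these elements are the symmetrizations of $\prod_k\omega_k(\rr_k)\,\partial/\partial r_i^b$ and of $\prod_k\omega_k(\rr_k)$. By a partition of unity and the $C^2$ density of sums of products, $\mathfrak g$ contains every smooth equivariant field with compact support in $X$. For $\mathcal F$ it also contains every symmetric $U\in C_c^\infty(X)$. Time dependent flows are limits of products of autonomous ones, which completes the proof.
\end{proof}

\section{results}
\label{results}

Our main result concerns the wavefunction with one backflow step.

\begin{theorem}\label{main}
For every atom, ion or molecule, the wavefunctions (\ref{one}) with $M=N^\downarrow+1$ satisfy
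\[
\inf E_{FN}[\Psi]=E_0 ,
\]
already with $J=1$. With the Jastrow factor (\ref{jas}) they are dense in $\HH$, so that also $\inf E[\Psi]=E_0$.
\end{theorem}

\begin{proof}
Let $\psi\in\HH$. By Lemma \ref{reduce} there is a reduced $G^+$--admissible $u$ with $\tilde u$ arbitrarily close to $\psi$. Lemma \ref{code} gives a smooth, compactly supported $\Psi_0=D(\mathbf y_1,\dots,\mathbf y_N)$ that is positive on $\mathrm{supp}\,u$. Hence $E_{FN}[\Psi_0]\le E[u]=E[\tilde u]$, which proves the first statement.

The ratio $\tilde u/\Psi_0$, extended by zero, is smooth, symmetric, nonnegative and compactly supported in $X$. With $U=\ln(1+\tilde u/(\epsilon\Psi_0))$ we have
\begin{equation}\label{ratio}
\epsilon\,e^U\Psi_0=\tilde u+\epsilon\Psi_0 ,
\end{equation}
which tends to $\tilde u$ as $\epsilon\to0$. At fixed $\epsilon$, Lemma \ref{amp} gives factors $J$ with $J\Psi_0\to e^U\Psi_0$, because $\ln J$ is uniformly bounded and $\Psi_0$, $\nabla\Psi_0$, $\nabla U$ are bounded. The constant $\epsilon$ is absorbed into $w_1$.
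\end{proof}

The construction does not assume that the ground state is nondegenerate or that it has two nodal cells. It applies equally to excited states.

Lemma \ref{code} uses maps that are not invertible. The next theorem shows that, once iteration is allowed, invertibility costs nothing for a determinant with a full cell. It also gives the limiting energy for every other determinant.

\begin{theorem}\label{flow}
Let $D\in\HH$ be nonzero and locally Lipschitz.
\begin{enumerate}
\item[(a)] With $\Omega$ running over the nodal cells of $D$,
\[
\inf_{\Psi\in\mathcal F[D]}E[\Psi]=\inf_{\Psi\in\mathcal F[D]}E_{FN}[\Psi]=\min_\Omega E_{K_\Omega}.
\]
\item[(b)] $\mathcal F[D]$ is dense in $\HH$ if and only if $D$ has a full cell.
\item[(c)] If $D$ is smooth, $\int D^2=1$, and $D$ has exactly two cells, then $\mathcal U[D]$ is dense among the normalized states of $\HH$.
\end{enumerate}
In particular the fixed geminal determinant $D_0$, in either form (\ref{iter}) or (\ref{unit}), approaches $E_0$ for every arrangement of the nuclei.
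\end{theorem}

\begin{proof}
Fix a cell $\Omega$. Changing the sign of $D$ if necessary, assume $D>0$ there. Let $u$ be reduced and $K_\Omega$--admissible. By Lemma \ref{move}, some $\Psi_0=D\circ\Phi$ is positive on $\mathrm{supp}\,u$. The ratio $\tilde u/\Psi_0$ is Lipschitz with compact support. Mollifying it in Eq.~(\ref{ratio}) and using Lemma \ref{lie}, we see that $\tilde u$ lies in the closure of $\mathcal F[D]$. By Lemma \ref{reduce}, $\inf E\le E_{K_\Omega}$, and the family is dense if $\Omega$ is full.

Conversely, the cells of any $\Psi\in\mathcal F[D]$ are the preimages of those of $D$ under an equivariant diffeomorphism, and have the same groups $K_\Omega$. So $E[\Psi]\ge E_{FN}[\Psi]\ge\min_\Omega E_{K_\Omega}$. If $D$ has no full cell, Lemma \ref{stable} shows that $D_0$ is not in the closure. This proves (a) and (b).

For (c), let $u$ be reduced and $G^+$--admissible, with $\int\tilde u^2=1$. By Lemmas \ref{move} and \ref{lie}, the closure of $\mathcal U[D]$ contains a smooth normalized $\Psi_0$ such that $\{\Psi_0>0\}$ is connected and contains $\mathrm{supp}\,u$. Let $\zeta$ be $(1-\epsilon)\Theta(|\Psi_0|/\epsilon)$ times a smooth radial cutoff at large distance. Then $\|(1-\zeta)\Psi_0\|$ can be made arbitrarily small. Choose $c>0$ so that
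\[
\Psi_1=(1-\zeta)\Psi_0+c\,\tilde u
\]
is normalized. This function is close to $\tilde u$, has the same sign as $\Psi_0$ everywhere, and equals $\Psi_0$ outside a compact subset of $\{\Psi_0\ne0\}$.

We conclude by Moser's argument \cite{moser}. On the connected open set $\{\Psi_0>0\}$ the function $\Psi_1^2-\Psi_0^2$ has compact support and zero integral. It is therefore the divergence of a smooth field $\mathbf j$ with compact support in that set. Average $\mathbf j$ over $G^+$ and extend it equivariantly. With $\rho_t=(1-t)\Psi_1^2+t\Psi_0^2$ we have $\partial_t\rho_t+\mathrm{div}\,\mathbf j=0$. The flow of $\mathbf j/\rho_t$ thus gives $\Phi\in\mathcal D$ with $\Psi_1^2=\det(\partial\Phi/\partial x)\,\Psi_0^2\circ\Phi$. This flow preserves both cells, so the square roots agree in sign. By Lemma \ref{lie}, $\Psi_1$ is in the closure.
\end{proof}

The criterion in (b) requires only finitely many paths. For example, the Beryllium geminal of Ref.~\onlinecite{casula} is a sum $\phi_s+\phi_p$ of rotationally invariant $s$ and $p$ parts. For it,
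\[
D(\rr,-\rr,\rr,-\rr)=4\,\phi_s(\rr,\rr)\,\phi_p(\rr,\rr),
\]
which depends only on $|\rr|$ and is not identically zero. Rotating $\rr$ into $-\rr$, as in Ref.~\onlinecite{bressanini}, performs the permutation $(12)(34)$ without crossing a node. That geminal therefore has a full cell, and iterated backflow makes it asymptotically exact with no change of its parameters.

We next show that the extra geminal term is needed. For $M=N^\downarrow\ge2$ the wavefunction factorizes as $\Psi^\uparrow\Psi^\downarrow$, where each factor is continuous, antisymmetric in one spin species and symmetric in the other. This holds for any continuous equivariant backflow, invertible or not, and any Jastrow factor. An exchange in both species reverses the sign of $\Psi^\uparrow$, so no cell is full, and by Lemma \ref{stable} such products are not dense. A limitation of this kind has been observed in neural network calculations \cite{lin}. For the nodes of the HF state of Beryllium--like ions, Rasch and Mitas \cite{rasch} found numerically an error linear in $Z$. We prove that no factorized wavefunction removes it.

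\begin{theorem}\label{be}
Take $N^\uparrow=N^\downarrow=2$ and one nucleus of charge $Z$. Let $E_\times$ be the infimum of $E_{FN}$ over all factorized wavefunctions. As $Z\to\infty$, in Hartree units,
\[
E_\times=-\tfrac54Z^2+e_{HF}Z+o(Z),\qquad e_{HF}=\tfrac{586373}{373248}.
\]
Consequently $E_\times-E_0=(0.0117\ldots+o(1))Z$, and the recovered fraction $(E_{HF}-E_\times)/(E_{HF}-E_0)$ of the correlation energy tends to zero.
\end{theorem}

\begin{proof}
After scaling, $H=Z^2H_0+ZV_{ee}$ with $V_{ee}\ge0$. The hydrogenic determinant $1s^22s^2$ has energy $-\frac54Z^2+e_{HF}Z$, and this bounds $E_\times\le E_{HF}$ from above.

For the lower bound, take normalized functions $\tilde u_Z$ of energy at most $E_\times+1$, with $u_Z$ supported in a cell of a factorized wavefunction. They have no full cell, and $\langle H_0+\frac54\rangle=O(1/Z)$. The eigenvalue $-\frac54$ is isolated and has multiplicity sixteen. Every sequence $Z\to\infty$ thus has a subsequence along which $\tilde u_Z$ converges in the energy norm to some
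\[
\psi_C=\sum_{a,b=1}^4C_{ab}\,\Delta_a(\rr_1,\rr_2)\,\Delta_b(\rr_3,\rr_4),
\]
where the $\Delta_a$ are the two--electron determinants $1s2s$ and $1s2p$. It suffices to show that $\langle V_{ee}\rangle\ge e_{HF}$ in $\psi_C$. By Lemma \ref{stable}, $\psi_C$ has no full cell.

We claim that $C$ has rank one. For $v\ne0$, the function $\Delta_v=\sum_av_a\Delta_a$ is a ground state of two noninteracting electrons of equal spin. By the tiling argument \cite{ceperley}, $\{\Delta_v>0\}$ is connected: the antisymmetric extension of its restriction to one cell is again a ground state, and by analyticity it equals $\Delta_v$. Now project $\{\psi_C>0\}$ onto $(\rr_1,\rr_2)$. The nonempty fibers are sets $\{\Delta_v>0\}$, hence connected. The image is the union of the sets $\{\Delta_v>0\}$ over the unit vectors $v$ in the range of $C$, and the sets of nearby vectors overlap. If the rank were at least two, the image would be connected. Since the projection is open, $\{\psi_C>0\}$ would be a full cell. This proves the claim.

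So $\psi_C$ is a determinant with a $1s^2$ core and two valence orbitals of opposite spin,
\[
\sqrt{1-t}\;2s+\sqrt t\;2p_{\mathbf n},\qquad \sqrt{1-t'}\;2s+\sqrt{t'}\;2p_{\mathbf n'} ,
\]
where $\mathbf n,\mathbf n'$ are unit vectors and $0\le t,t'\le1$. We use the standard hydrogenic Coulomb and exchange integrals \cite{friesecke}:
\begin{gather*}
J_{1s1s}=\tfrac58,\qquad 2J_{1s2s}-K_{1s2s}=\tfrac{290}{729},\qquad 2J_{1s2p}-K_{1s2p}=\tfrac{290}{729}+\tfrac{464}{6561},\\
J_{2s2s}=\tfrac{77}{512},\qquad J_{2s2p}=\tfrac{83}{512},\qquad J_{2p_{\mathbf n}2p_{\mathbf n'}}\ge\tfrac{447}{2560},\qquad K_{2s2p}=\tfrac{15}{512}.
\end{gather*}
The repulsion between the valence electrons is a convex combination of the three Coulomb integrals in the second line, of which $J_{2s2s}$ is the smallest, plus the term
\[
4\sqrt{tt'(1-t)(1-t')}\;K_{2s2p}\,\mathbf n\cdot\mathbf n'\ \ge\ -2K_{2s2p}\,(t+t').
\]
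Therefore
\[
\langle V_{ee}\rangle\ge\tfrac58+\tfrac{580}{729}+\tfrac{77}{512}+\big(\tfrac{464}{6561}-\tfrac{15}{256}\big)(t+t')\ge e_{HF}.
\]
This proves the expansion of $E_\times$, and hence the same expansion for $E_{HF}$. The remaining statements follow from the known expansion \cite{friesecke}
\[
E_0=-\tfrac54Z^2+\frac{2813231-5\sqrt{1509308377}}{1679616}\,Z+o(Z),
\]
whose linear coefficient is $1.55927\ldots$, against $e_{HF}=1.57100\ldots$
\end{proof}

Finally, the completeness in Theorem \ref{main} is lost without backflow, however long the geminal expansion.

\begin{proposition}
For $N\ge3$ the functions $JD$, with $D$ given by Eq.~(\ref{agp}), $M$ arbitrary and $J$ any positive function, are not dense in $\HH$.
\end{proposition}

\begin{proof}
Assign $n$ closed balls of unit volume to each electron, all disjoint, and choose a point in each ball. The values of $D$ on the resulting $n^N$ configurations are fixed polynomials, of degree $N^\uparrow$, in at most $(nN)^2$ values of $\phi$ and $\bar\chi_j$. By Warren's theorem \cite{warren}, $P$ polynomials of degree $k$ in $m\le P$ variables take at most $(4ekP/m)^m$ patterns of nonzero signs. Here this number is $\exp O(n^2\ln n)$, which is less than $2^{n^N}$ for large $n$. So some pattern never occurs. Let $\psi\in\HH$ equal $\pm1$, according to that pattern, on the products of the balls. For every choice of the points, $|\psi-JD|\ge1$ on at least one configuration. Averaging over the points gives $\int(\psi-JD)^2\ge1$.
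\end{proof}

This proposition concerns completeness. It does not give a lower bound on the error for a particular Coulomb ground state.

\section{Conclusions and perspectives}
\label{conclusions}

We have shown that the limitation of a single geminal found in Ref.~\onlinecite{casula} is removed by two--body backflow. Pairing supplies a nodal cell in which all even permutations can be performed, and one geminal term beyond HF is enough for this. Backflow can then correct every other defect of the nodes as far as the energy is concerned, even when it is invertible and leaves their topology unchanged. Without pairing, the leading correlation energy of the Beryllium sequence is missed entirely.

These are existence results, and we have made no numerical calculations. The graph used in the proofs has of order $h^{-3N}$ edges, so the adjustable functions, though they have few arguments, may need exponentially many parameters and very short length scales. We have no useful bound on the number of steps in Theorem \ref{flow}. The functions $\xi$ and $v_\ell$ are more general than the isotropic forms commonly used, and total spin and angular momentum are recovered only in the limit. The energy norm also gives no control of the variance of the local energy, which requires second derivatives; Ref.~\onlinecite{carleo} obtains completeness in that stronger norm with two complex determinants.

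It remains to find how the variance and the rate of convergence depend on the finer topology of the nodes, and hence on the length $M$ of the geminal expansion. In the meantime Theorem \ref{flow} provides a simple test, by exchange paths, of whether a given determinant can be made complete by invertible backflow.

\appendix*
\section{Nodal cells of the spin polarized geminal}

We prove that $\{D_0>0\}$ is connected for all $n=N^\uparrow\ge2$ and $m=N^\downarrow\le n$. The Gaussian factors are positive and will be dropped.

We use the following observation. Let $P(\alpha,w)=b(w)\cdot\alpha+c(w)$ be a polynomial such that $\{b=0\}$ has codimension at least two. Then $\{b\ne0\}$ is connected, and above each of its points $\{P>0\}$ is a half space. The part of $\{P>0\}$ above $\{b\ne0\}$ is thus connected. It is also dense in $\{P>0\}$, so $\{P>0\}$ is connected.

Collect the three Cartesian components of the up electrons in vectors $\alpha,\beta,z\in\R^n$, and those of the down electrons in $\alpha',\beta',z'\in\R^m$. Let $C\in\R^n$ be the vector of signed maximal minors of the Vandermonde matrix $(z_i^k)_{0\le k\le n-2}$. It vanishes only if $z$ has at most $n-2$ distinct entries, which is a set of codimension at least two. For $m\geq2$ define $C'\in\R^m$ from $z'$ in the same way.

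For $m=0$ we have $D_0=\pm C\cdot\alpha$, and the observation applies. For $m=1$ we have $D_0=\pm(\alpha'\,C\cdot\alpha+\beta'\,C\cdot\beta)$. This is linear in $(\alpha',\beta')$, and its two coefficients vanish together only in codimension two.

For $m\ge2$, extend $\alpha'$, $\beta'$ and $C'$ by zeros to $\R^n$. The matrix (\ref{agp}) is $B+\alpha\alpha'^T$, with $B=B_0+\beta\beta'^T$ and
\[
(B_0)_{ij}=\sum_{k=0}^{m-2}z_i^kz_j'^k\quad(j\le m),\qquad (B_0)_{ij}=z_i^{\,j-2}\quad(j>m).
\]
Hence
\[
D_0=\det B+b\cdot\alpha,\qquad b=(\mathrm{adj}\,B)^T\alpha' .
\]
We may discard the set of codimension two where $C$ or $C'$ vanishes. Elsewhere $B_0$ has rank $n-1$, with left null vector $C$ and right null vector $C'$. So $\det B$ is a nonzero multiple of $(C\cdot\beta)(C'\cdot\beta')$. There are three cases.

If neither factor vanishes, $B$ is invertible, and $b=0$ imposes $m\ge2$ conditions on $\alpha'$.

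If exactly one vanishes, which is one condition, $B$ has rank $n-1$. Indeed, when $C\cdot\beta\ne0$, multiplying $Bk=0$ by $C^T$ gives $\beta'\cdot k=0$ and hence $B_0k=0$. The other case follows by transposition. Then $\mathrm{adj}\,B=kl^T$ with nonzero right and left null vectors $k,l$. The first $m$ components of $k$ do not all vanish, since the last $n-m$ columns of $B$ are independent. So $b=0$ imposes the further condition $k\cdot\alpha'=0$.

If both factors vanish, we already have two conditions.

In each case $\{b=0\}$ has codimension at least two. Therefore $\{D_0>0\}$ is connected, and by antisymmetry $D_0$ has exactly two nodal cells.

\begin{thebibliography}{99}
\bibitem{reynolds} P. J. Reynolds, D. M. Ceperley, B. J. Alder, and W. A. Lester, J. Chem. Phys. \textbf{77}, 5593 (1982).
\bibitem{hurley} A. C. Hurley, J. E. Lennard-Jones, and J. A. Pople, Proc. R. Soc. London A \textbf{220}, 446 (1953).
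\bibitem{coleman} A. J. Coleman, J. Math. Phys. \textbf{6}, 1425 (1965).
\bibitem{casula} M. Casula and S. Sorella, J. Chem. Phys. \textbf{119}, 6500 (2003).
\bibitem{feynman} R. P. Feynman and M. Cohen, Phys. Rev. \textbf{102}, 1189 (1956).
\bibitem{kwon} Y. Kwon, D. M. Ceperley, and R. M. Martin, Phys. Rev. B \textbf{48}, 12037 (1993).
\bibitem{lopez} P. L\'opez R\'{\i}os, A. Ma, N. D. Drummond, M. D. Towler, and R. J. Needs, Phys. Rev. E \textbf{74}, 066701 (2006).
\bibitem{bajdich} M. Bajdich, L. Mitas, L. K. Wagner, and K. E. Schmidt, Phys. Rev. B \textbf{77}, 115112 (2008).
\bibitem{taddei} M. Taddei, M. Ruggeri, S. Moroni, and M. Holzmann, Phys. Rev. B \textbf{91}, 115106 (2015).
\bibitem{xie} H. Xie, L. Zhang, and L. Wang, arXiv:2105.08644.
\bibitem{mitas} L. Mitas, Phys. Rev. Lett. \textbf{96}, 240402 (2006).
\bibitem{pfau} D. Pfau, J. S. Spencer, A. G. D. G. Matthews, and W. M. C. Foulkes, Phys. Rev. Research \textbf{2}, 033429 (2020).
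\bibitem{hutter} M. Hutter, arXiv:2007.15298.
\bibitem{ye} H. Ye, R. Li, Y. Gu, Y. Lu, D. He, and L. Wang, arXiv:2402.15167.
\bibitem{fu} L. Fu, arXiv:2601.02508.
\bibitem{carleo} G. Carleo and R. Rossi, arXiv:2608.14476.
\bibitem{kolmogorov} A. N. Kolmogorov, Dokl. Akad. Nauk SSSR \textbf{114}, 953 (1957).
\bibitem{zaheer} M. Zaheer \textit{et al.}, Adv. Neural Inf. Process. Syst. \textbf{30} (2017).
\bibitem{whitney} H. Whitney, Ann. Math. \textbf{37}, 645 (1936).
\bibitem{ceperley} D. M. Ceperley, J. Stat. Phys. \textbf{63}, 1237 (1991).
\bibitem{agrachev} A. A. Agrachev and M. Caponigro, Ann. Inst. H. Poincar\'e C \textbf{26}, 2503 (2009).
\bibitem{li} Q. Li, T. Lin, and Z. Shen, arXiv:2208.08707.
\bibitem{moser} J. Moser, Trans. Amer. Math. Soc. \textbf{120}, 286 (1965).
\bibitem{bressanini} D. Bressanini, D. M. Ceperley, and P. J. Reynolds, arXiv:quant-ph/0106062.
\bibitem{lin} J. Lin, G. Goldshlager, and L. Lin, arXiv:2112.03491.
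\bibitem{rasch} K. M. Rasch and L. Mitas, Chem. Phys. Lett. \textbf{528}, 59 (2012).
\bibitem{friesecke} G. Friesecke and B. D. Goddard, SIAM J. Math. Anal. \textbf{41}, 631 (2009).
\bibitem{warren} H. E. Warren, Trans. Amer. Math. Soc. \textbf{133}, 167 (1968).
\end{thebibliography}

\end{document}
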